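\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newenvironment{conj}{\trivlist\item[\hskip\labelsep{\bf Conjecture}]}{\endtrivlist}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}

\begin{document}

\title{Splitting of Singularities on Arbitrary Analytic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Tib\u{a}r conjectured that, when a singular space and a function on it are deformed together, the Milnor fibre is the bouquet of the Milnor fibres into which it splits, and that it is homotopically constant if there is no splitting. We prove both statements under link stability, in all dimensions and for arbitrary singularities of the space, and we give a necessary and sufficient condition for the natural bouquet decomposition. Without further hypotheses both conjectures are false. Even when the nearby space is contractible, the bouquet decomposition fails in every dimension greater than two.
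\end{abstract}
\maketitle

\section{Introduction}

Let $(X,0)\subset(\bC^m\times\bC,0)$ be a reduced analytic germ which contains the axis $0\times\bC$, and let $f$ be a holomorphic function on $X$ which vanishes along this axis. Write $l$ for the projection to the second factor. We regard the fibres $X_t=X\cap l^{-1}(t)$ as subsets of $\bC^m$ and put $f_t=f|X_t$. Fix a complex analytic Whitney stratification of $X$, and let $\Sigma(f,l)$ be the stratified critical locus of $(f,l):X\to\bC^2$. The next two definitions are due to Jiang and Tib\u{a}r \cite{JT}.

\subsection{Definition}
The family $(X_t,f_t)$ is a {\it deformation of the isolated singularity} $(X_0,f_0)$ if $\Sigma(f,l)\cap X_0=\{0\}$ as germs. The singularity {\it does not split} if $\Sigma(f,l)$ is the axis.

\medskip
Take a small ball $B\subset\bC^m$ centred at $0$, and then a much smaller $t\ne0$. Let $P=\{P_0=0,P_1,\dots,P_\sigma\}$ consist of the origin and the stratified critical points of $f_t$ on
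$$Y:=X_t\cap\bar B .$$
Denote by $F_0$ the Milnor fibre of $f_0$, by $F^i$ that of $f_t$ at $P_i$, and put $F_t=F^0$.

\subsection{Definition}
The family $(X_t,0)$ has {\it link stability} if there is a ball $B$ such that, for all small $t$, the set $X_t\cap\bar B$ is homeomorphic to the cone over $X_t\cap\partial\bar B$, the levels of the cone corresponding to the spheres centred at $0$.

\medskip
This property passes to smaller balls. Two conjectures were proposed in \cite{JT}, for all deformations of isolated singularities with irreducible $X_t$.

\begin{conj}{\bf A.}
There is a homotopy equivalence $F_0\simeq F^0\vee\dots\vee F^\sigma$.
\end{conj}
\begin{conj}{\bf B.}
In the absence of splitting, the Milnor fibrations of $f_0$ and $f_t$ are fibre homotopy equivalent.
\end{conj}

Jiang and Tib\u{a}r proved both under three hypotheses: link stability, smoothness of $X_t\setminus\{0\}$, and $\dim X_t\neq3$ \cite[Theorems 2.10 and 3.2]{JT}. This extended Siersma's bouquet theorem \cite{Si} and the theorem of L\^e and Ramanujam \cite{LR}. More is known when the space is fixed. Tib\u{a}r's bouquet theorem \cite{Ti}, extended to maps by Zach \cite{Za}, decomposes the Milnor fibre on an arbitrary germ into suspensions of complex links, and the summands are counted by Morse points (see \cite{Ma,Za}). These results do not compare the complex links of $X_0$ with those of $X_t$. Non-splitting families on a fixed singular space are studied in \cite{MP}, and a solution of the L\^e--Ramanujam problem in $\bC^3$ has been announced in \cite{OA}.

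We show that link stability alone suffices. It implies Conjecture A whenever the link of $X_0$ is connected, in particular when $X_0$ is irreducible (Theorem~\ref{main}), and it always implies Conjecture B (Theorem~\ref{constant}). There is no condition on the dimension or on the singular locus of $X_t$.

Both results come from an exact criterion (Theorem~\ref{criterion}), which also allows the singularity of the space to split. Suppose for instance that $X_t$ is normal of dimension at least $3$, and let $Q\subset Y$ be the finite set of points whose link is not simply connected. Then the inclusions make $F_0$ the bouquet of the $F^i$ if and only if they make $Y\setminus Q$ the bouquet of the links of the points of $Q$. In particular, the answer does not depend on $f$.

In their original generality, both conjectures are false. Every projective degeneration with connected fibres occurs, up to homotopy, as the family of Milnor fibres of a non-splitting deformation (Theorem~\ref{realization}). This yields counterexamples to A and B with normal isolated singularities in every dimension $\ge3$ (Example~\ref{conic}). They fail already in homology, because $Y$ is not acyclic.

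One is thus led to add the hypothesis that $Y$ is contractible. We determine exactly how far this rescues Conjecture A: it then holds in dimensions $\le2$ (Corollary~\ref{low}), and it fails in every dimension $\ge3$ (Examples~\ref{quotient} and~\ref{bielliptic}). Conjecture B with contractible $Y$ fails in every dimension $\ge5$. We do not decide this last variant in dimensions $3$ and $4$. The examples with contractible $Y$ use an idea of Corr\^ea and Koll\'ar \cite{CK}, see also \cite{CKSW}.

\section{Bouquet decompositions}

In this section we compare the Milnor fibres with the links of the space. The comparison works after cutting the space along the curves which separate it locally, and the cutting changes the Milnor fibres only by graphs. Homology has integer coefficients unless stated otherwise.

\subsection{}\label{setup}
Let $\varepsilon$ be the radius of $B$ and let $D\subset\bC$ be the disc of radius $\eta$ centred at $0$, where $1\gg\varepsilon\gg\eta\gg|t|>0$. Give $X_t$ the induced Whitney stratification, refined so that the strata are connected and the points $P_i$ are strata. Put $E=Y\cap f_t^{-1}(\bar D)$.

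We recall some consequences of the first isotopy lemma; see \cite{Le} and \cite[Lemma 2.5, 1)--3)]{JT}. The sphere $\partial\bar B$ is transversal to the strata of $X_t$ and of $f_t^{-1}(u)$ for $u\in\bar D$. The map $f_t:E\to\bar D$ is a stratified locally trivial fibration outside $f_t(P)$. Over $\partial\bar D$ it is isomorphic to the Milnor fibration of $f_0$. The set $P$ tends to the origin with $t$.

Around the points $P_i$ choose disjoint Milnor tubes
$$E^i=X_t\cap\bar B^i\cap f_t^{-1}(\bar D^i),\qquad F^i=E^i\cap f_t^{-1}(u_i),\quad u_i\in\partial\bar D^i .$$
Points with the same value of $f_t$ get the same disc and the same $u_i$; otherwise the discs are disjoint. Let $\partial E^i$ be the part of $E^i$ lying in $\partial\bar B^i\cup f_t^{-1}(\partial\bar D^i)$. Choose a tree $\Gamma\subset D$ which meets each $\bar D^i$ exactly in $u_i$, and set
$$\hat F=E\cap f_t^{-1}(u_0),\qquad F^*=E\cap f_t^{-1}(\Gamma).$$
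Then $F^*\cong\hat F\times\Gamma\simeq F_0$ and $F^*\cap E^i=F^i$.

\subsection{Cutting along curves}\label{cut}
Let $Z$ be the union of the irreducible components of $X_t$ of dimension $\ge3$. Call $z\in Z$ {\it separating} if the branches of $(Z,z)$ can be divided into two non-empty groups whose unions meet in dimension $\le1$. Let $C$ be the closure of the set of separating points.

A homeomorphism of complex analytic sets maps irreducible components to irreducible components \cite[Lemma A8]{GL}. Hence every homeomorphism between open subsets of $X_t$ respects $Z$ and $C$. By local triviality, both sets are unions of strata. By the frontier condition, every branch at a point contains the germ of the stratum through that point. Therefore $\dim C\le1$.

Let $\nu:Z'\to Z$ be the space $Z$ {\it cut along} $C$, that is, the completion of $Z\setminus C\hookrightarrow Z$ in the sense of Fox \cite{Fo}. The points above $z$ are the connected components of the germ of $Z\setminus C$ at $z$. In a triangulation of $(Z,C)$, one takes the closed simplices not contained in $C$ and glues them only along the faces not contained in $C$. For $A\subset X_t$ we write
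$$A'=\nu^{-1}(A\cap Z).$$
Cutting is natural for homeomorphisms of pairs. It commutes with restriction to open sets and with taking products with manifolds. Thus all trivializations supplied by the isotopy lemma lift to $Z'$. Each $p\in Z'$ has a conical neighbourhood, whose link $M_p$ is connected by construction.

Let $F$ be a fibre of $f_t$, considered away from $P$. The pair $(Z,C)$ is locally the product of $(F\cap Z,F\cap C)$ with a disc. So $F'$ arises from $F\cap Z$ by separating the components of the punctured neighbourhood at finitely many points. Moreover:
\begin{equation}\label{fibrecut}
\begin{gathered}
\text{$F'$ is a complex space whose branches have dimension $\ge2$}\\
\text{and whose points have connected links.}
\end{gathered}
\end{equation}
Indeed, suppose that $F\cap Z$ has a disconnected link at $z$. Then $z$ is a point stratum of $F$, and the one-dimensional stratum of $Z$ through $z$ disconnects $Z$ locally. Hence $z\in C$, and the cut takes place at $z$.

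The product structure also shows that $M_p$ is simply connected for $p\notin P'$, since it has the homotopy type of the double suspension of a non-empty space.

We call the connected components of $Y'$ the {\it blocks} of $Y$. If $X_t$ is locally irreducible and everywhere of dimension $\ge3$, then $Y'=Y$. If $\dim X_t\le2$, there are no blocks.

\subsection{Lemma}\label{retract}
{\sl
\begin{itemize}
\item[1)] The space $(E^i)'$ is a disjoint union of contractible neighbourhoods $E_p$ of the points $p$ above $P_i$. The inclusions of $M_p$ and of $\partial E_p:=E_p\cap(\partial E^i)'$ into $E_p\setminus\{p\}$ are homotopy equivalences.
\item[2)] For every $Q\subset P'$, the inclusion
$$\Big((F^*)'\cup\bigcup_{p\in P'}E_p\Big)\setminus Q\ \hookrightarrow\ Y'\setminus Q$$
is a homotopy equivalence.
\end{itemize}
The corresponding statements hold for the uncut spaces.}

\begin{proof}
We use the following {\it interleaving argument}. If $A_1\subset A_2\subset A_3\subset A_4$, and both $A_1\subset A_3$ and $A_2\subset A_4$ are homotopy equivalences, then so are all the inclusions. This shows, for example, that the homotopy type of a link does not depend on the cone structure.

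For a centre $c$, let $B(\delta)$ be the part of $Z'$ where $\|z-c\|\le\delta$, and let $T(\delta,\theta)$ be the part of $B(\delta)$ where $|f_t-f_t(c)|\le\theta$. Consider
$$T(\delta_1,\theta_1)\subset B(\delta_1)\subset T(\delta,\theta)\subset B(\delta),\qquad \theta_1\ll\delta_1\ll\theta\ll\delta,$$
in two situations. In the first, $c=P_i$ and $T(\delta,\theta)=(E^i)'$. In the second, $c=0$ and $(\delta,\theta)=(\varepsilon,\eta)$. There the radii are chosen for $f_0$, and $t$ is then taken so small that the transversality conditions persist and $P'$ lies in the interior of $T(\delta_1,\theta_1)$.

In both situations $B(\delta)$ deformation retracts onto $B(\delta_1)$, as the distance function has no critical value in $[\delta_1,\delta]$. The tube $T(\delta,\theta)$ deformation retracts onto $T(\delta,\theta_1)$, as $f_t$ is a fibration over the annulus. The latter deformation retracts onto $T(\delta_1,\theta_1)$, as $(\|z-c\|,f_t)$ is a stratified submersion on the region between them. These deformations stay away from $P'$. So all three inclusions are homotopy equivalences, also after removing any subset of $P'$. Thus we may replace $Y'$ by $E'$ in 2). Since small balls are stratified cones, we also get 1), apart from the assertion about $\partial E_p$.

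For that assertion, write the closure of $E_p\setminus T(\delta_1,\theta_1)$ as $N_1\cup N_2$, according as $|f_t-f_t(c)|\ge\theta_1$ or $\le\theta_1$. Both $N_1$ and $N_1\cap\partial E_p$ deformation retract onto the part over $\partial\bar D^i$. The sets $N_2$ and $N_1\cap N_2$ are collars on their intersections with $\partial E_p$. By gluing, $\partial E_p\subset N_1\cup N_2$ is a homotopy equivalence. The sets $N_1\cup N_2$ exhaust $E_p\setminus\{p\}$, which proves 1).

Finally, $E'$ deformation retracts onto its part over $\Gamma\cup\bigcup\bar D^i$. Over $\bar D^i$ and outside the open balls $B^j$, the map $f_t$ is a trivial fibration, compatibly with the spheres $\partial\bar B^j$. This piece deformation retracts onto the union of its fibre over $u_i$ and its parts on these spheres. This proves 2). The same proof applies without cutting.
\end{proof}

\subsection{Remark}\label{homology}
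By the uncut version, $Y$ is homotopy equivalent to $F^*$ with a cone attached over each $F^i$. Hence there is an exact sequence
\begin{equation}\label{les}
\cdots\to\tilde H_{k+1}(Y)\to\bigoplus_i\tilde H_k(F^i)\to\tilde H_k(F_0)\to\tilde H_k(Y)\to\cdots .
\end{equation}
So the inclusions give a bouquet decomposition in homology if and only if $Y$ is acyclic.

It is asserted in \cite[Lemma 2.5, 4)]{JT} that $E\simeq Y$ is always contractible, and hence that Conjecture A always holds in homology. This is not correct: for $X_t=\{x^2+y^2+z^2=tx\}$ one has $Y\simeq S^2$. The isotopy lemma does not apply to $l$ at the origin. Theorems 2.10 and 3.2 of \cite{JT} are not affected, since link stability makes $Y$ a cone.

\medskip
For $p\in P'$ above $P_i$, put $F_p=E_p\cap(F^i)'$. The next lemma is a local Lefschetz theorem of the kind proved by Hamm and L\^e \cite{HL}. We give a proof adapted to the cut space.

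\subsection{Lemma}\label{lefschetz}
{\sl The space $F_p$ is connected, and $\pi_1(F_p)\to\pi_1(E_p\setminus\{p\})$ is an isomorphism.}

\begin{proof}
Recall that a pair is $k$-connected if, up to homotopy, the larger space arises from the smaller by attaching cells of dimension $>k$. Let $\partial F_p$ be the part of $F_p$ above the sphere $\partial\bar B^i$.

The part of $\partial E_p$ above this sphere is a product $\partial F_p\times\bar D^i$. Its union $A$ with $F_p$ deformation retracts onto $F_p$. Open the circle $\partial\bar D^i$ at $u_i$ and trivialize the fibration over the resulting interval. This shows that $\partial E_p$ is obtained from $A$ by attaching $F_p\times[0,1]$ along $F_p\times\{0,1\}\cup\partial F_p\times[0,1]$. Therefore
\begin{equation}\label{book}
(F_p,\partial F_p)\text{ $k$-connected}\ \Longrightarrow\ (\partial E_p,F_p)\text{ $(k+1)$-connected}.
\end{equation}
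This argument applies to any function with an isolated singularity on any germ. If all branches of the germ have dimension $\ge2$, every component of the Milnor fibre reaches the boundary, by the maximum principle. The case $k=0$ then gives:
\begin{equation}\label{conn}
\begin{gathered}
\text{on a germ with connected link and branches of dimension $\ge2$,}\\
\text{the Milnor fibre of an isolated singularity is connected.}
\end{gathered}
\end{equation}

By \eqref{book} and Lemma~\ref{retract}, it remains to show that $(F_p,\partial F_p)$ is $1$-connected. Locally $F_p$ is a union of branches of $F^i$, and it inherits a Whitney stratification. It is a domain in a Stein space, and it embeds in $\bC^{m+1}$ if we add a holomorphic function separating the finitely many points identified by $\nu$. Perturb $-\|z-P_i\|^2$ slightly, away from $\partial F_p$, to a stratified Morse function.

By stratified Morse theory \cite[I.3.7, II.2.4]{GM}, $F_p$ is built from $\partial F_p$, up to homotopy, by attaching pairs
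$$(D^\lambda,\partial D^\lambda)\times(\operatorname{Cone}\mathcal L,\mathcal L).$$
Here $\mathcal L$ is the complex link of the stratum $S$ containing the critical point, and $\lambda$ is the index on $S$. Strict plurisubharmonicity of the squared distance gives $\lambda\ge\dim_\bC S$.

If $\dim S\ge2$, then $\lambda\ge2$. If $\dim S=1$, then $\lambda\ge1$, and $\mathcal L\ne\emptyset$ by \eqref{fibrecut}. If $S$ is a point, then $\mathcal L$ is the Milnor fibre of a generic linear form, and it is connected by \eqref{fibrecut} and \eqref{conn}. In each case only cells of dimension $\ge2$ are attached.
\end{proof}

\subsection{Definition}
A connected space $N$ is {\it naturally the bouquet} of connected subspaces $A_1,\dots,A_k$ if one can join a base point to the $A_j$ by paths so that the resulting map $\bigvee A_j\to N$ is a homotopy equivalence. For $k=0$ this means that $N$ is contractible.

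\subsection{Theorem}\label{criterion}
{\sl Let $(X_t,f_t)$ be any deformation of an isolated singularity, and let $Y_\alpha$ be a block of $Y$. Put $F_\alpha^*=(F^*)'\cap Y_\alpha$ and $P_\alpha=P'\cap Y_\alpha$. Let $Q\subset P_\alpha$ be any subset containing all points whose link is not simply connected. Then $F^*_\alpha$ is connected, and the following are equivalent:
\begin{itemize}
\item[a)] $F^*_\alpha$ is naturally the bouquet of the Milnor fibres $F_p$, $p\in P_\alpha$;
\item[b)] $Y_\alpha\setminus Q$ is naturally the bouquet of the links $M_q$, $q\in Q$.
\end{itemize}}

\noindent By \S\ref{cut}, the smallest admissible $Q$ depends only on $Y$. So the validity of a) is independent of $f$.

\begin{proof}
Put $G_p=E_p\setminus\{p\}$ for $p\in Q$, and $G_p=E_p$ for $p\in P_\alpha\setminus Q$. By Lemma~\ref{lefschetz}, each inclusion $F_p\subset G_p$ is a map of connected spaces inducing an isomorphism on $\pi_1$. For $p\notin Q$ both groups are trivial.

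By Lemma~\ref{retract}, the inclusion of $N=F^*_\alpha\cup\bigcup G_p$ into $Y_\alpha\setminus Q$ is a homotopy equivalence. The latter space is connected because the links are connected. Since $F^*_\alpha\cap G_p=F_p$, the space $F^*_\alpha$ is connected too, and van Kampen's theorem gives
$$\pi_1(F^*_\alpha)\cong\pi_1(N)=:\pi .$$
In particular, every system of paths in $N$ from a base point in $F^*_\alpha$ to points of the $F_p$ can be deformed into $F^*_\alpha$, with fixed ends. Each system in $F^*_\alpha$ gives a homotopy pushout square
$$\begin{array}{ccc}
\bigvee F_p&\stackrel{\varphi}{\longrightarrow}&F^*_\alpha\\
\downarrow&&\downarrow\\
\bigvee G_p&\stackrel{\psi}{\longrightarrow}&N.
\end{array}$$
Condition a) says that $\varphi$ is a homotopy equivalence for some system of paths. Condition b) says the same of $\psi$, because $G_p\simeq M_p$ for $p\in Q$ and the other $G_p$ are contractible.

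Both vertical maps are isomorphisms on $\pi_1$. So $\varphi$ is an isomorphism on $\pi_1$ if and only if $\psi$ is. By excision, the relative homology groups of $\varphi$ and of $\psi$ with local coefficients $\bZ[\pi]$ coincide. As in \cite{Si,JT}, we finish with Whitehead's theorem: a map of connected CW complexes is a homotopy equivalence exactly when it induces isomorphisms on $\pi_1$ and on the homology of the universal coverings.
\end{proof}

We now undo the cutting.

\subsection{Proposition}\label{assemble}
{\sl Suppose that the link of $X_0$ is connected, that $Y$ is acyclic, and that every block satisfies condition {\rm b)} of Theorem~\ref{criterion}. Then $F_0\simeq F^0\vee\dots\vee F^\sigma$.}

\begin{proof}
By \eqref{les}, $\tilde H_*(F_0)\cong\bigoplus\tilde H_*(F^i)$. If $\dim X_0=1$, all fibres are finite sets and the claim follows. Otherwise all branches of $X_0$ have dimension $\ge2$, as its link is connected. Then $F_0$ is connected by \eqref{conn}, and hence so are the $F^i$.

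Let $F$ be $\hat F$ or one of the $F^i$. We claim that, up to homotopy, $F$ is obtained from $F'$ by attaching finitely many cells of dimension $\le1$. The map $F'\to F\cap Z$ identifies finitely many points, which amounts to attaching arcs. The components of $X_t$ of dimension $\le2$ meet $Z$ in a union of strata of dimension $\le1$. So their trace $R$ on $F$ meets $F\cap Z$ in a finite set. The normalization of $R$ consists of finitely many points and of compact connected surfaces with non-empty boundary. Each such surface deformation retracts onto a graph containing the finitely many points at which identifications are made. This proves the claim.

Since $F$ is connected, it is therefore homotopy equivalent to the bouquet of the components of $F'$ and of some circles. Applying Theorem~\ref{criterion} to each block, we obtain
$$F_0\simeq\bigvee_{p\in P'}F_p\vee\bigvee_aS^1,\qquad \bigvee_iF^i\simeq\bigvee_{p\in P'}F_p\vee\bigvee_bS^1$$
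for some $a,b\ge0$. The two spaces have the same first Betti number, so $a=b$.
\end{proof}

\subsection{Corollary}\label{low}
{\sl If $\dim X_0\le2$, the link of $X_0$ is connected and $Y$ is acyclic, then Conjecture A holds.}

\begin{proof}
There are no blocks.
\end{proof}

\subsection{Theorem}\label{main}
{\sl Let $(X_t,f_t)$ be a deformation of an isolated singularity, where the spaces $X_t$ have any dimension and any singularities. If $(X_t,0)$ has link stability and the link of $X_0$ is connected, then
$$F_0\simeq F^0\vee F^1\vee\dots\vee F^\sigma .$$
If moreover $X_t$ is locally irreducible of dimension $\ge3$, then $F^*$ is naturally the bouquet of the $F^i$.}

\begin{proof}
The space $Y$ is a cone with vertex $0$, hence contractible. Identify $Y\setminus\{0\}$ with $M\times(0,1]$, where $M=X_t\cap\partial\bar B$. This identification need not respect the stratification.

However, the homeomorphisms $(x,s)\mapsto(x,s^a)$, $a>0$, of $X_t\cap B$ respect $Z$ and $C$, by \S\ref{cut}. They act transitively on each open ray. The sets $Z$ and $C$ are closed and transversal to $\partial\bar B$. So their traces on $Y\setminus\{0\}$ are $(M\cap Z)\times(0,1]$ and $(M\cap C)\times(0,1]$.

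By naturality of the cut, $Y'\setminus\nu^{-1}(0)=M'\times(0,1]$, and the points above $0$ correspond to the components of $M'$. Thus every block $Y_\alpha$ is a cone, whose vertex $p$ is its only point above $0$.

The homotopy type of the link is constant along the open rays of this cone, and the link is simply connected outside the finite set $P'$. Hence it is simply connected at every interior point other than $p$, and we may take $Q=\{p\}$. The inclusion $M_p\subset Y_\alpha\setminus\{p\}$ is a homotopy equivalence, by the interleaving argument applied to the two cone structures at $p$. So every block satisfies b). The two assertions now follow from Proposition~\ref{assemble} and Theorem~\ref{criterion}.
\end{proof}

When $X_t\setminus\{0\}$ is smooth, the $F^i$ with $i>0$ are bouquets of spheres. We recover \cite[Theorem 2.10]{JT}, together with its missing dimension $3$. The next example shows that Corollary~\ref{low} does not extend to this dimension.

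\subsection{Example}\label{quotient}
Let the group $\mu_6$ of sixth roots of unity act on $\bC^4$ by
$$\zeta\cdot(x,y,z,w)=(\zeta^2x,\zeta^3y,\zeta z,\zeta^{-1}w),$$
and put
$$X=\bC^4/\mu_6,\qquad l=x^3+y^2+zw,\qquad f=ay^2+bz^6+cw^6,$$
with generic $a,b,c$. Embed $X$ by means of $l$ and of invariant monomials involving at least one of $y,z,w$. The image of the $x$-axis is then $0\times\bC$. Stratify $X$ by orbit types.

The action is free outside the $x$-axis and the $y$-axis, where the stabilizers of non-zero points are $\mu_2$ and $\mu_3$ respectively. These axes meet $\{l=0\}$ only at the origin. By Bertini's theorem, $(X_t,f_t)$ is a deformation of an isolated singularity. All $X_t$ are normal threefolds.

The link of $\{l=0\}\subset\bC^4$ is simply connected, so the link of $X_0$ has fundamental group $\bZ/6$. For $t\ne0$, the space $X_t$ has exactly two singular points, with local fundamental groups $\bZ/2$ and $\bZ/3$. Apply Lemma~\ref{lefschetz} to this family and to the constant deformation of $(X_0,f_0)$. We get
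$$\pi_1(F_0)=\bZ/6,\qquad\pi_1\Big(\bigvee F^i\Big)=\bZ/2*\bZ/3 .$$
So Conjecture A fails.

Nevertheless $Y$ is contractible. By the interleaving argument we may compute it with a round ball in $\bC^4$, and we may take $t>0$. The Milnor fibre of $l$ on $\bC^4$ deformation retracts onto Pham's join \cite[\S9]{Mi}
$$J=\{x^3\ge0,\ y^2\ge0,\ w=\bar z,\ l=t\}\cong K*S^1,\qquad K=\mu_3*\mu_2 .$$
The set $J$ is invariant, and it contains the five points of the Milnor fibre with non-trivial stabilizer. So its inclusion is a homotopy equivalence on the fixed set of every subgroup. By the equivariant Whitehead theorem \cite[Ch.~II]{Br}, $Y\simeq J/\mu_6$.

The group permutes the six edges of the graph $K$ transitively, and $K/\mu_6$ is a segment. Hence $J/\mu_6$ is homotopy equivalent to the mapping cone of
$$q:(K\times S^1)/\mu_6\longrightarrow S^1/\mu_6 .$$
This is a bundle with fibre $K$. Its monodromy on $H_1(K)=\tilde H_0(\mu_3)\otimes\tilde H_0(\mu_2)$ has characteristic polynomial $\lambda^2-\lambda+1$, whose value at $1$ is $1$. As in \cite{CK,CKSW}, the Wang sequence shows that $q$ is a homology isomorphism. It is also surjective on $\pi_1$. So its mapping cone is acyclic and simply connected, hence contractible.

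\section{Deformations without splitting}

We keep the notation of Section 2, and begin with the positive results on Conjecture B.

\subsection{Theorem}\label{constant}
{\sl Suppose that the singularity $(X_0,f_0)$ does not split, and that one of the following holds:
\begin{itemize}
\item[1)] $(X_t,0)$ has link stability;
\item[2)] for all small $t$, the space $X_t$ is a surface which is irreducible at $0$ and smooth elsewhere.
\end{itemize}
Then $F_t\subset\hat F$ is a homotopy equivalence, and the Milnor fibrations of $f_0$ and $f_t$ are fibre homotopy equivalent.}

\begin{proof}
Here $P=\{0\}$, and we take $\Gamma=\{u_0\}$. The fibration of $E$ over $\partial\bar D^0$ is isomorphic to the Milnor fibration of $f_0$, and it contains that of $f_t$. By Dold's theorem \cite[(6.3)]{Do}, a map of bundles over a circle which is a homotopy equivalence on the fibres is a fibre homotopy equivalence. So it suffices to prove the first assertion.

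1) The verification of b) in the proof of Theorem~\ref{main} did not use connectedness of the link. Each block contains exactly one point of $P'$. Hence, by Theorem~\ref{criterion}, $F_t'\subset\hat F'$ is a homotopy equivalence. The space obtained by attaching $\hat F'$ to $F_t$ along $\nu:F_t'\to F_t$ therefore deformation retracts onto $F_t$.

To recover $\hat F$ from this space, we add the normalization of $R\setminus B^0$, where $R\subset \hat F$ is as in Proposition~\ref{assemble}, and then identify finitely many points. This normalization consists of points and of compact surfaces, attached along their boundary on $\partial\bar B^0$. Each surface reaches $\partial\bar B$, by the maximum principle. So it collapses onto the union of its boundary on $\partial\bar B^0$ and a graph containing the points to be identified.

Thus, up to homotopy, $\hat F$ arises from $F_t$ by attaching cells of dimension $\le1$. Since $Y$ is contractible, \eqref{les} gives $H_*(\hat F,F_t)=0$. These cells therefore form trees, each attached at one point, and the assertion follows.

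2) The surfaces $F_t$ and $\hat F$ are connected by \eqref{conn}. Each component of $N=\hat F\setminus B^0$ therefore meets $\partial F_t$, and it meets $\partial\hat F$ by the maximum principle. So $\hat F$ is obtained from $F_t$ by attaching a collar and some number $k$ of $1$-handles.

The part of $E$ over $\bar D^0$ is $E^0\cup(N\times\bar D^0)$, and its boundary is homeomorphic to the link of $X_0$. This link is thus the connected sum of $\partial E^0$ with $k$ copies of $S^1\times S^2$. It is also the link of the normalization of $X_0$. Links of normal surface singularities are irreducible $3$-manifolds \cite[Theorem 1]{Ne}, so $k=0$.
\end{proof}

\subsection{}\label{construction}
We now construct deformations with prescribed Milnor fibres. The idea of embedding a given projective variety as the exceptional set of an isolated singularity comes from the work of Kapovich and Koll\'ar on links \cite{KK,Ko}. Here it is carried out in families, together with a function.

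Let $W$ be a connected projective manifold of dimension $n$, and let $\cG$ be a vector bundle of rank $c$ on $W$. Let $g_t$ be a holomorphic family of sections of $\cG$ whose zero sets $V_t$ are non-empty and connected. For a small closed disc $\Delta$, the set $V_\Delta=\bigcup_{t\in\Delta}V_t\times\{t\}$ deformation retracts onto $V_0$.

Let $L$ be a sufficiently high power of an ample line bundle, and let $r>c$. Denote by $\cT$ the total space of $(L^{-1})^{\oplus r}$, with points $(x,w)=(x,w_1,\dots,w_r)$. A basis $(e_j)$ of $H^0(W,L)$ defines a proper map
$$\pi:\cT\to\bC^m,\qquad\pi(x,w)=(e_j(x)w_i)_{i,j}.$$
It contracts the zero section $W$ to $0$ and is an embedding elsewhere. Choose $a_i\in H^0(W,\cG\otimes L)$ and $b_i\in H^0(W,L)$ for $1\le i\le r$. Write $a(x)w=\sum a_i(x)w_i$ and $b(x)w=\sum b_i(x)w_i$, and set
$$\hat X_t=\{(x,w)\in\cT:\ g_t(x)+a(x)w=0\},\qquad X_t=\pi(\hat X_t).$$
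The $X_t$ form an analytic set $X\subset\bC^m\times\Delta$, by the proper mapping theorem. The fibre of $\hat X_t\to X_t$ over $0$ is $V_t$. There is a linear form $f$ on $\bC^m$ with $f\circ\pi=b(x)w$.

Consider the following conditions, to be satisfied at every $x\in V_0$:
\begin{itemize}
\item[(I)] $(\xi,w)\mapsto dg_0(\xi)+a(x)w$ maps $T_xW\oplus(L_x^{-1})^{r}$ onto $\cG_x$;
\item[(II)] $(\xi,w)\mapsto\big(dg_0(\xi)+a(x)w,\ b(x)w\big)$ maps it onto $\cG_x\oplus\bC$.
\end{itemize}

\subsection{Theorem}\label{realization}
{\sl In this situation the following hold near the origin.
\begin{itemize}
\item[1)] Assume {\rm(I)}. Then each $X_t$ has dimension $n+r-c$, is irreducible at $0$ and is smooth elsewhere, and $l$ is a submersion outside the axis. For $t\ne0$ one has $Y\simeq V_\Delta/V_t$. If $c=1$ and $H^1(W,\cG^{-1})=0$, then all $X_t$ are normal.
\item[2)] Assume {\rm(II)}. Then $(X_t,f_t)$ is a deformation of an isolated singularity which does not split. For all small $t$, including $t=0$, the Milnor fibre of $f_t$ at $0$ is homotopy equivalent to $V_t$.
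\item[3)] For generic $a,b$, condition {\rm(II)} holds if $r\ge n+c+1$. If $c=1$ and $g_0$ defines a reduced hypersurface, then {\rm(I)} holds for $r\ge n-1$ and {\rm(II)} holds for $r\ge n$.
\end{itemize}
In particular, every family of connected projective varieties over a small disc is realized, up to homotopy, by the Milnor fibres of a non-splitting deformation.}

\begin{proof}
1) Condition (I) says that the total space of the family $\hat X_t$ is smooth and submersive over $\Delta$ along $V_0$. By properness, this remains true above a neighbourhood of $0\in X$. The fibres have dimension $n+r-c>n$. So $V_t$ is a connected, nowhere dense analytic subset of the manifold $\hat X_t$, and $X_t$ is irreducible at $0$.

The manifolds $U_t=\hat X_t\cap\pi^{-1}(\bar B)$ form a trivial bundle $U$ over $\Delta$, by Ehresmann's theorem. The set $U_0$ is a regular neighbourhood of $V_0$ and deformation retracts onto it \cite{Du}. Hence $V_\Delta\subset U$ and $U_t\subset U$ are homotopy equivalences, and
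$$Y=U_t/V_t\simeq U/V_t\simeq V_\Delta/V_t .$$

Suppose that $c=1$ and $H^1(W,\cG^{-1})=0$. By the choice of $L$, we have $H^1(W,\cG^{-1}\otimes L^j)=0$ for all $j\ge0$, and $\bigoplus H^0(W,L^j)$ is generated in degree one. The first fact gives $H^1(\cT,\cG^{-1})=0$, so every regular function on the divisor $\hat X_t$ extends to $\cT$. By the second, it is a polynomial in the components of $\pi$. Thus $\pi_*\cO_{\hat X_t}=\cO_{X_t}$ near $0$, and $X_t$ is normal.

2) Stratify $X$ by the origin, the rest of the axis, and the complement of the axis. This is a Whitney stratification near $0$, since the Whitney conditions can fail only at isolated points of the axis. By (II), the map $(f\circ\pi,t)$ is a submersion near $V_0$. Hence $\Sigma(f,l)$ is exactly the axis.

Fix $t$ and a Milnor ball $B_t$ for $f_t$. Over a small disc, $f\circ\pi$ is a submersion on $\hat X_t\cap\pi^{-1}(\bar B_t)$ and on its boundary. So it is a trivial fibration over the whole disc, including its centre. The general fibre is the Milnor fibre of $f_t$. The central fibre is a regular neighbourhood of $V_t$ in $\hat X_t\cap(f\circ\pi)^{-1}(0)$, and is homotopy equivalent to $V_t$.

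3) Generic sections $s_1,\dots,s_r$ of a globally generated bundle of rank $e$ generate it along a given variety of dimension $d$ as soon as $r\ge d+e$. Applied to $(\cG\oplus\cO)\otimes L$ on $W$, this gives the first claim.

In the hypersurface case $dg_0\ne0$ on $V_0$ outside $\operatorname{Sing}V_0$, which has dimension $\le n-2$. Condition (I) asks that $a\ne0$ on $\operatorname{Sing}V_0$. Condition (II) asks that $b\ne0$ on $V_0$ and that $(a,b)$ have rank $2$ on $\operatorname{Sing}V_0$. The stated bounds follow.

For the last assertion, take $W=\bP^n$ and $\cG=\cO(d)^{\oplus c}$, and let $g_t$ consist of equations of degree $d$ for the family.
\end{proof}

\subsection{Example}\label{conic}
Take $W=\bP^2$, $\cG=\cO(2)$, $g_t=xy-tz^2$ and any $r\ge2$. We obtain a non-splitting deformation in which all $X_t$ are normal isolated singularities of dimension $r+1$, and
$$F_0\simeq S^2\vee S^2,\qquad F_t\simeq S^2\quad(t\ne0).$$
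So Conjectures A and B fail in every dimension $\ge3$, already for the Euler characteristic. By Theorem~\ref{constant}, 2), there is no such example in dimension $2$.

\subsection{Example}\label{bielliptic}
We apply the construction to a degeneration of bielliptic surfaces from \cite[Example 9]{CKSW}, see also \cite{CK}. Let $A$ be an elliptic curve. Let a generator $\zeta$ of $\mu_6$ act on $A$ by a translation of order $6$, and on $\bP^2$ by $[x:y:z]\mapsto[\zeta^2x:\zeta^3y:z]$. Put
$$W=(\bP^2\times A)/\mu_6,\qquad g_t=y^2z+x^3+tz^3 .$$
The form $g_t$ is invariant, so it is a section of the line bundle $\cG$ to which $\cO(3)$ descends. The group $H^1(W,\cG^{-1})$ embeds in $H^1(\bP^2\times A,\cO(-3))=0$.

The surface $V_t$ is a bundle over $A/\mu_6$ whose fibre is the cubic $\{g_t=0\}$. The inclusion $V_t\subset V_\Delta$ is an isomorphism on integral homology (loc.\ cit.), because $\zeta$ acts on the vanishing homology of the cusp with characteristic polynomial $\lambda^2-\lambda+1$. The cuspidal cubic is simply connected, so
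$$\pi_1(V_\Delta)=\pi_1(V_0)=\pi_1(A/\mu_6)=\bZ^2 .$$
For $t\ne0$, the group $\pi_1(V_t)$ maps onto this group. Hence $V_\Delta/V_t$ is acyclic and simply connected, and so it is contractible. On the other hand, $\pi_1(V_t)$ contains $\bZ^4$, since $V_t$ has an abelian surface as a finite unramified covering.

Let $r\ge2$. By Theorem~\ref{realization}, the $X_t$ are normal isolated singularities of dimension $r+2$, and $Y$ is contractible. If $r\ge3$, the singularity does not split, and
$$F_0\simeq V_0\not\simeq V_t\simeq F_t .$$
So both conjectures fail, although the inclusion $F_t\subset\hat F$ is an isomorphism on integral homology.

If $r=2$, take for $f$ a generic linear form on $\bC^m$. It has an isolated singularity on $X_0$, so $(X_t,f_t)$ is a deformation of an isolated singularity. As $V_t$ has complex codimension $2$ in $\hat X_t$, the link of $(X_t,0)$ has fundamental group $\pi_1(V_t)$, for every small $t$. By Lemma~\ref{lefschetz}, $\pi_1(F_0)=\bZ^2$, whereas $\pi_1(\bigvee F^i)$ contains $\bZ^4$.

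Together with Example~\ref{quotient}, this shows that Conjecture A fails with contractible $Y$ in every dimension $\ge3$.

\end{document}
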